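\documentclass[3p,times,sort&compress]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\erf}{erf}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{frontmatter}
\title{Exact time-dependent survival and invasion solutions of Fisher-KPP-like equations with fixed and moving boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact time-dependent solutions of Fisher-KPP-like models in which the population survives and, if its boundary is free to move, invades. The solutions exist for every supercritical habitat length $L$ and every Stefan coefficient $\kappa\geq0$. Either the diffusivity can be prescribed arbitrarily, or the growth can be exactly logistic. For $\kappa=0$ they connect the empty habitat to a positive steady state. For $\kappa>0$ the front is at $s(t)=L+B\arsinh\e^{\gamma t}$ and the profile develops into a sharp-fronted travelling wave. The extinction solution of McCue, Bradshaw-Hajek and Simpson is a special case of the construction, which we show to be exhaustive for a natural class of differential constraints.
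\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

A population that disperses and reproduces in one dimension is often described by the reaction-diffusion equation
\begin{equation}
\frac{\partial u}{\partial t}=\frac{\partial}{\partial x}\left(D(u)\frac{\partial u}{\partial x}\right)+R(u),
\quad 0<x<s(t).
\label{eq:pde}
\end{equation}
The choice $D=1$, $R=u(1-u)$ gives the Fisher-KPP equation \cite{Fisher,KPP}. We impose the boundary conditions
\begin{equation}
\frac{\partial u}{\partial x}=0\quad\mbox{on}\quad x=0,
\qquad\qquad
u=0,\quad \frac{\dd s}{\dd t}=-\kappa\frac{\partial u}{\partial x}\quad\mbox{on}\quad x=s(t).
\label{eq:bc}
\end{equation}
For $\kappa=0$ the habitat has a fixed length $L$ and hostile surroundings \cite{Skellam}. For $\kappa\neq0$ we have a moving boundary problem of Fisher-Stefan type \cite{DuLin,DuLou,ElHachem2019}.

Variables are scaled so that $D(0)=R'(0)=1$, and $R$ is called \emph{monostable} if also $R(0)=R(1)=0$, $R>0$ on $(0,1)$ and $R'(1)<0$. The zero state is then unstable on habitats longer than $\pi/2$. In the logistic model such a habitat supports a steady population if $\kappa=0$, and gives rise to an invading front if $\kappa>0$ \cite{DuLin,DMZ}.

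Exact solutions are scarce. The Fisher-KPP equation has explicit travelling waves with speeds $\pm5/\sqrt6$ \cite{Ablowitz}, one of which solves a receding Fisher-Stefan problem \cite{McCue2021}. Using a nonclassical symmetry from \cite{Arrigo,Goard}, McCue, Bradshaw-Hajek and Simpson \cite{McCue2022} solved the problem with $\kappa=0$ and
\begin{equation}
D=\frac{\beta}{u+\beta},\qquad R=\beta(1-u)\ln\left(1+\frac u\beta\right),\qquad L=\frac{\pi}{2\sqrt{1+\beta}},
\label{eq:MBS}
\end{equation}
finding that $\ln(1+u/\beta)$ is a multiple of $\e^{-\beta t}\cos(\pi x/2L)$. This habitat is subcritical for every $\beta>0$, so the population always dies out. The restriction is inherent in the symmetry: Broadbridge and Bradshaw-Hajek \cite{Broadbridge} found that, for logistic growth and bounded positive diffusivity, only its decaying solutions are admissible. The same symmetry gives receding fronts for a diffusivity that changes sign \cite{Miller}. Explicit expanding populations are known when the diffusion is degenerate, $D(0)=0$ \cite{Gurtin,Newman}, in which case the critical length above plays no role. We know of no earlier exact solution of \eqref{eq:pde}--\eqref{eq:bc} with $D>0$ that follows a population from a bounded habitat to an invading wave.

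Here we obtain solutions that describe both survival and invasion. Put
\begin{equation}
A=\frac{2L}{\pi},\qquad \gamma=1-\frac1{A^2},
\label{eq:gamma}
\end{equation}
so that $\gamma$ is the linear growth rate on a habitat of length $L$. In terms of a parameter $0\le\phi\le\pi/2$, the solutions are
\begin{equation}
u=U\left(\frac{\cos\phi}{\sqrt{1+\e^{-2\gamma t}}}\right),\qquad
x=A\phi+B\arsinh\left(\e^{\gamma t}\sin\phi\right),\qquad
s(t)=L+B\arsinh\e^{\gamma t},
\label{eq:exact}
\end{equation}
where $B$ is a constant and $U$ is an increasing function on $[0,1]$ with $U(0)=0$.

\begin{theorem}\label{thm:main}
Let $L>\pi/2$ and $\kappa\ge0$.
\begin{enumerate}
\item[(a)] For every smooth positive $D$ on $[0,1]$ with $D(0)=1$, there is a smooth monostable $R$ such that \eqref{eq:pde}--\eqref{eq:bc} has a solution of the form \eqref{eq:exact} for all $t\in\mathbb R$.
\item[(b)] For $R=u(1-u)$, there is a continuous positive $D$ on $[0,1]$ with $D(0)=1$ such that the same is true.
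\end{enumerate}
In both cases $u$ and the flux $D(u)u_x$ are $C^1$ up to the boundary, $u$ increases with $t$, and $u\to0$ as $t\to-\infty$. If $\kappa=0$, then $B=0$ and $u$ tends to the positive steady state $U(\cos(\pi x/2L))$ as $t\to\infty$. If $\kappa>0$, then $B>0$, $U(1)=1$, and $u$ converges uniformly to a sharp-fronted travelling wave with speed $c=\gamma B$.
\end{theorem}

In some cases everything is elementary. For any $\kappa>0$, the model
\begin{equation}
D(u)=\frac{1+\kappa-\kappa N}{N^3},\qquad R(u)=\frac{u(1-u)}{N},\qquad N=\sqrt{u^2+(1-u)^2},
\label{eq:model}
\end{equation}
has the invading solution
\begin{equation}
u=\frac{\cos\phi}{\cos\phi+\sqrt{\sin^2\phi+\e^{-2\gamma t}}},\qquad
x=\sqrt{1+\kappa}\left[\phi+\arsinh\left(\e^{\gamma t}\sin\phi\right)\right],\qquad \gamma=\frac{\kappa}{1+\kappa}.
\label{eq:elementary}
\end{equation}

Section~\ref{sec:constraint} derives the general family of solutions, and Section~\ref{sec:survival} constructs the models in Theorem~\ref{thm:main}. In Section~\ref{sec:fixed} we continue \eqref{eq:MBS} through the critical length. The limits $t\to\pm\infty$ are taken in Section~\ref{sec:limits}, examples follow in Section~\ref{sec:example}, and Section~\ref{sec:discussion} discusses the scope of the results.

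\section{Derivation and interpretation}\label{sec:derivation}

\subsection{Solutions that satisfy a first-order constraint}\label{sec:constraint}

The invariant surface condition behind \eqref{eq:MBS} has the form $u_t=r(u)$. The boundary conditions \eqref{eq:bc}, however, require $u_t=\kappa u_x^2$ at the front. We therefore work with the constraint
\begin{equation}
u_t=h(u)\,u_x^2+r(u).
\label{eq:constraint}
\end{equation}
First-order constraints of this kind were studied by Galaktionov \cite{Galaktionov} as sign-invariants. They are related to generalised conditional symmetries and functional separation of variables \cite{Qu,Estevez,Polyanin}, and some of our formulae, viewed as local solutions of \eqref{eq:pde}, may occur in the catalogues produced by those methods. In particular, we claim no novelty for the separable form that arises below when $B=0$. Our contribution is the solution of the boundary value problem \eqref{eq:pde}--\eqref{eq:bc}.

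Fix $A>0$, let $\gamma=1-A^{-2}$, and take real constants $B$ and $k$, with $B=0$ if $\gamma=0$. Define
\begin{equation}
\sigma=\frac k\gamma,\qquad C(y)=\sqrt{1-\sigma y^2},\qquad \Omega(y)=A+\frac{By}{C},\qquad b(y)=\gamma BC-kAy.
\label{eq:defs}
\end{equation}
When $B=0$, all terms containing $B$ are omitted and $\sigma$ and $C$ are not needed. Let $I\subset[0,\infty)$ be an interval containing $0$ on which $\Omega>0$ and, if $B\ne0$, $\sigma y^2<1$. Let $T(t)>0$ be a solution, with values in $I$, of
\begin{equation}
\frac{\dd T}{\dd t}=\gamma T-kT^3.
\label{eq:T}
\end{equation}
We define $y(x,t)\in[0,T]$ by
\begin{equation}
x=\int_y^T\frac{\Omega(\eta)\,\dd\eta}{\sqrt{T^2-\eta^2}}
=A\arccos\frac yT+B\,S\!\left(\sqrt{\frac{T^2-y^2}{1-\sigma T^2}}\right),
\qquad S(z)=\int_0^z\frac{\dd\zeta}{\sqrt{1+\sigma\zeta^2}},
\label{eq:X}
\end{equation}
and let $s(t)$ be the value of $x$ at which $y=0$.

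\begin{lemma}\label{lem:family}
Suppose that $U,J\in C^1(I)$ satisfy $U(0)=0$, $U'(0)=AJ(0)$, $U'>0$, $J>0$ and
\begin{equation}
J'=bU'.
\label{eq:J}
\end{equation}
Then $u=U(y(x,t))$ solves \eqref{eq:pde}--\eqref{eq:bc} with
\begin{equation}
D(U)=\frac{J\Omega}{U'},\qquad R(U)=y\left[(\gamma-ky^2)U'+\frac J\Omega\right],\qquad \kappa=\frac{\gamma B}{J(0)}.
\label{eq:DR}
\end{equation}
Moreover, $D(0)=R'(0)=1$, and $u$ and $D(u)u_x$ are $C^1$ up to the boundary.
\end{lemma}

\begin{proof}
Write $y=T\cos\phi$ and $p=T\sin\phi=\sqrt{T^2-y^2}$. Then $x$ is a smooth odd function of $\phi$ with $\partial x/\partial\phi=\Omega>0$. Hence $y$ and $p$ are smooth in $(x,t)$, with
\[
y_x=-p/\Omega,\qquad p_x=y/\Omega.
\]
At fixed $y$, \eqref{eq:T} shows that the time derivatives of the $\arccos$ and $S$ terms in \eqref{eq:X} are $Ay(\gamma-kT^2)/p$ and $\gamma BCT^2/p$. Therefore
\begin{equation}
\Omega y_t=Ay(\gamma-kT^2)+\gamma BCT^2=y(\gamma-ky^2)\Omega+bp^2,
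\label{eq:yt}
\end{equation}
where the second equality uses $T^2=y^2+p^2$ and $\gamma C^2=\gamma-ky^2$. The flux is $D(u)u_x=-Jp$, so
\begin{equation}
u_t-(D(u)u_x)_x=y\left[(\gamma-ky^2)U'+\frac J\Omega\right]+\frac{p^2}{\Omega}\,(bU'-J').
\label{eq:residual}
\end{equation}
By \eqref{eq:J} and \eqref{eq:DR}, this equals $R(u)$. At $x=0$ we have $p=0$, so $u_x=0$. At $x=s(t)$ we have $u=0$, $-u_x=J(0)T$ and $\dd s/\dd t=\gamma BT$, which gives \eqref{eq:bc}. Finally, $D(0)=AJ(0)/U'(0)=1$ and $R'(0)=\gamma+A^{-2}=1$.
\end{proof}

Since $p^2=\Omega^2y_x^2$, equation \eqref{eq:yt} shows that these solutions satisfy a constraint of the form \eqref{eq:constraint}. The following converse explains where \eqref{eq:defs}--\eqref{eq:X} come from.

\begin{theorem}\label{thm:complete}
Let $u$ be a smooth solution of \eqref{eq:pde}--\eqref{eq:bc} and \eqref{eq:constraint} on an open time interval, for some $\kappa\in\mathbb R$. Assume that $u_x<0$ for $0<x\le s(t)$ and that $u_t(0,t)\ne0$. Assume also that $D>0$, $R$, $h$ and $r$ are real-analytic on $[0,\sup u)$, with $R(0)=0$ and $D(0)=R'(0)=1$. Then $u$ is one of the solutions in Lemma~\ref{lem:family}.
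\end{theorem}

\begin{proof}
At fixed $t$, regard $Q=u_x^2$ as a function of $u$. Eliminating $u_t$ gives the linear equation
\[
\tfrac12DQ_u=(h-D')Q+r-R,
\]
whose coefficients do not depend on $t$. Let $\rho(u)^2$ solve its homogeneous part, with $\rho>0$ and $\rho(0)=1$, and put $w=\int_0^u\dd u'/\rho(u')$. Then
\begin{equation}
w_x^2=g(t)-P(w),\qquad w_t=a(w)g(t)+m(w),\qquad m=\frac R\rho-\frac12DP'-aP,
\label{eq:w}
\end{equation}
where $a=h\rho$, $P$ is analytic, $P(0)=0$ and $g>0$. In this proof, primes on $P$, $a$, $m$ and $y$ denote $\dd/\dd w$. The function $g(t)=P(w(0,t))$ is not constant, because $w(0,t)$ varies and $P$ is analytic and not constant. Cross-differentiating \eqref{eq:w} gives
\begin{equation}
\frac{\dd g}{\dd t}=2(g-P)(a'g+m')+P'(ag+m).
\label{eq:compat}
\end{equation}

At the front $w_t=\kappa g$, so $m(0)=0$, and then $P'(0)=0$ by \eqref{eq:w}. Set $\gamma=m'(0)$ and $k=-a'(0)$. Differentiating the formula for $m$ at $w=0$ gives $P=(1-\gamma)w^2+O(w^3)$. Equation \eqref{eq:compat} at $w=0$ shows that $T=\sqrt g$ solves \eqref{eq:T}, so $g$ is strictly monotone. For each $w$, \eqref{eq:compat} is thus a polynomial identity in $g$, and its coefficients give
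\begin{equation}
a'=-k,\qquad 2m'+2kP+aP'=2\gamma,\qquad 2Pm'=mP'.
\label{eq:three}
\end{equation}
The last equation and analyticity imply $\gamma^2P=(1-\gamma)m^2$.

If $\gamma=0$, then $m=0$, and $k\ne0$ because $g$ is not constant. The second equation in \eqref{eq:three} forces $a(0)=0$ and $P=w^2$. We take $y=w$, $A=1$ and $B=0$.

If $\gamma\neq0$, then $\gamma<1$, since $P$ takes positive values. Put
\[
A=(1-\gamma)^{-1/2},\qquad y=\frac{m}{\gamma A},\qquad B=\frac{a(0)}{\gamma},\qquad E=a+kAy,\qquad M=\gamma-ky^2.
\]
Then $P=y^2$, and the second equation in \eqref{eq:three} becomes $(AM+Ey)y'=M$. As $E'=k(Ay'-1)$, it follows that $2ME'=EM'$, and so $E^2=\gamma B^2M$. If $B=0$, then $E=0$ and $y=w/A$. If $B\ne0$, then $\sigma y^2\le1$ everywhere. This inequality is strict, because $y^2\le T^2$, with equality at $x=0$, and $T$ is not an equilibrium of \eqref{eq:T}. Hence $E=\gamma BC$, $M=\gamma C^2$ and $\Omega(y)y'=1$.

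In every case $\dd w/\dd y=\Omega>0$ and $w_x=-\sqrt{T^2-y^2}$. Integration gives \eqref{eq:X}, and $u=U(y)$ with $U'>0$. Put $J=D(U)U'/\Omega$, so that \eqref{eq:residual} holds. Since $p^2$ varies with $t$ at fixed $y$, \eqref{eq:pde}--\eqref{eq:bc} force \eqref{eq:J} and \eqref{eq:DR}.
\end{proof}

The nonclassical symmetry corresponds to $h=0$, that is, to $k=B=0$. Then $\int_0^uD$ is a multiple of $\e^{\gamma t}\cos(x/A)$, which is unbounded in time if $L>\pi/2$. The constant $k$ allows the growth to saturate, and $B$ allows the boundary to move.

\subsection{Survival and invasion}\label{sec:survival}

Let $L>\pi/2$, so that $0<\gamma<1$, and choose $k=\gamma$ and $T=(1+\e^{-2\gamma t})^{-1/2}$. Then $\sigma=1$ and $S=\arsinh$, and \eqref{eq:X} is \eqref{eq:exact}. Put $y=\sin\theta$, regard $U$ and $J$ as functions of $\theta\in[0,\pi/2]$, and write a dot for $\dd/\dd\theta$. With $W=A\cos\theta+B\sin\theta$, equations \eqref{eq:J}--\eqref{eq:DR} become
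\begin{equation}
\dot J=\gamma\dot W\dot U,\qquad D(U)=\frac{JW}{\dot U},\qquad R(U)=\sin\theta\cos\theta\left(\gamma\dot U+\frac JW\right).
\label{eq:theta}
\end{equation}
To prove Theorem~\ref{thm:main} we must solve these with one of $D$ and $R$ given, and with the required value of $\kappa$. The statements about $t\to\pm\infty$ are proved in Section~\ref{sec:limits}.

\paragraph{Prescribed diffusivity}
Extend $D$ smoothly to $\mathbb R$ so that $0<d_-\le D\le d_+$. For $\kappa>0$ and $B\ge0$, consider
\begin{equation}
\dot U=\frac{WJ}{D(U)},\qquad \dot J=\frac{\gamma W\dot WJ}{D(U)},\qquad U(0)=0,\qquad J(0)=\frac{\gamma B}{\kappa}.
\label{eq:shoot}
\end{equation}
The solution exists on $[0,\pi/2]$, depends continuously on $B$, and vanishes when $B=0$. For $B>0$ we have $J>0$ and $\dot U>0$. On $0\le\theta\le\arctan(B/A)$ we have $\dot W\ge0$, so $J\geq J(0)$, and the integral of $W$ over this interval is $B$. Hence
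\[
U|_{\theta=\pi/2}\ge\frac{\gamma B^2}{\kappa d_+},
\]
and some $B>0$ gives $U=1$ at $\theta=\pi/2$. The last formula in \eqref{eq:theta} then defines a smooth $R$ on $[0,1]$. It is positive on $(0,1)$, vanishes at both ends, and has $R'(1)=-\gamma-D(1)/B^2<0$. Thus $R$ is monostable.

For $\kappa=0$, take $B=0$ and solve the equivalent system
\begin{equation}
U'=\frac{AJ}{D(U)},\qquad J'=-\frac{kA^2yJ}{D(U)},\qquad U(0)=0,
\label{eq:shoot0}
\end{equation}
on $0\le y\le1$. The value $U(1)$ depends continuously on $J(0)>0$ and lies between two fixed positive multiples of it, so we can arrange that $U(1)<1$. With $k=\gamma$, \eqref{eq:DR} gives a smooth $R$ that is positive on $(0,U(1)]$. The solution takes no larger values, and any smooth monostable extension of $R$ completes the construction for (a).

\paragraph{Logistic growth}
Now let $R=u(1-u)$, and first take $B>0$. The equations to be solved are
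\begin{equation}
\gamma W\dot U=G\,U(1-U)-J,\qquad \dot J=\gamma\dot W\dot U,\qquad G(\theta)=\frac A{\sin\theta}+\frac B{\cos\theta}.
\label{eq:logistic}
\end{equation}
The function $G$ exceeds $A+B$. It has $\dot G<0$ for $\theta<\theta_*$ and $\dot G>0$ for $\theta>\theta_*$, where $\tan^3\theta_*=A/B$. Fix $\nu\in(\gamma,1)$ and start at $\theta_*$ with the values
\[
U=u_*=\frac{\nu A}{A+B},\qquad J=J_*=(A+B)u_*(1-u_*).
\]
Then $\dot U(\theta_*)>0$. Consider the largest subinterval of $(0,\pi/2)$ containing $\theta_*$ on which $\dot U>0$ and $0<U<1$. Since $-A\le\dot W\le B$, on this interval we have
\begin{equation}
\begin{aligned}
u_*\big[(1-\nu)A+(1-\gamma)B\big]=J_*-\gamma Bu_*&\le J\le J_*+\gamma Au_*\le A &&\mbox{for }\theta\le\theta_*,\\
(\nu-\gamma)A(1-u_*)=J_*-\gamma A(1-u_*)&\le J\le J_*+\gamma B(1-u_*) &&\mbox{for }\theta\ge\theta_*.
\end{aligned}
\label{eq:bounds}
\end{equation}
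So $J$ lies between positive constants, and $U(1-U)>J/G$. An endpoint $\theta_1$ inside $(0,\pi/2)$ must therefore have $\dot U=0$ and $0<U<1$. At such a point, differentiation of \eqref{eq:logistic} gives $\gamma W\ddot U=\dot G\,U(1-U)$, which has the sign of $\theta_1-\theta_*$. This contradicts $\dot U>0$ between $\theta_*$ and $\theta_1$. The interval is thus all of $(0,\pi/2)$.

As $\theta\to0$ we have $U\to0$, since otherwise $\dot U$ would exceed a positive multiple of $1/\theta$. Also $J$ has a positive limit $J(0)$, because $\dot J$ is integrable. In terms of $\tau=\ln\tan\theta$, the function $Z=U\cot\theta/(1-U)$ satisfies
\[
\gamma\frac{\dd Z}{\dd\tau}=(1-\gamma)Z-\frac{J\cos^2\theta}{W(1-U)^2}.
\]
The last fraction tends to $J(0)/A$ as $\tau\to-\infty$, and $1-\gamma>0$. Variation of constants gives $Z\to J(0)/[(1-\gamma)A]=AJ(0)$, and \eqref{eq:logistic} then gives $\dot U\to AJ(0)$. Hence $D=JW/\dot U\to1$.

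The system \eqref{eq:logistic} is invariant under $(\theta,U,A,B)\mapsto(\pi/2-\theta,1-U,B,A)$ with $\gamma$ fixed. The same argument therefore gives $U\to1$ and $D\to(1-\gamma)B^2$ as $\theta\to\pi/2$. So $D$ is continuous and positive on $[0,1]$, and Lemma~\ref{lem:family} applies with $I=[0,1)$.

It remains to match $\kappa=\gamma B/J(0)$. Integrating by parts and using $\ddot W=-W$, we find
\[
J(0)=J_*-\gamma\dot W(\theta_*)u_*-\gamma\int_0^{\theta_*}WU\,\dd\theta,
\]
which is continuous in $B$ by dominated convergence. By \eqref{eq:bounds}, $\gamma B/J(0)$ tends to $0$ as $B\to0$ and to $\infty$ as $B\to\infty$. Every $\kappa>0$ is therefore attained.

For $\kappa=0$ we take $B=0$ and start from $y=1$, which corresponds to $\theta_*=\pi/2$. Define
\[
J=A\left[\frac{U(1-U)}{y}-\gamma(1-y^2)V\right],\qquad V=U'(y),
\]
so that the formula for $R$ in \eqref{eq:DR} holds. Equation \eqref{eq:J} is then satisfied if
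\[
V(y)=\frac1{\gamma(1-y^2)^{3/2}}\int_y^1\sqrt{1-\eta^2}\left[\frac{U(1-U)}{\eta^2}-\frac{(1-2U)V}{\eta}\right]\dd\eta,
\qquad U(y)=\frac12-\int_y^1V\,\dd\eta.
\]
On the ball $\|V\|\le1/\gamma$ in $C[1-\delta,1]$, the bracket is $\frac14+O(\delta)$ and has Lipschitz constant $O(\delta)$ with respect to $V$. Also $(1-y^2)^{-3/2}\int_y^1\sqrt{1-\eta^2}\,\dd\eta\to\frac13$ as $y\to1$. For small $\delta$, the contraction mapping theorem gives a solution with $V(1)=1/(12\gamma)>0$ and $J(1)=A/4$.

As we continue towards $y=0$, we have $\dot G<0$, and $A/4\le J\le A/4+\gamma A/2$ while $\dot U>0$ and $U>0$. The argument above for $\theta<\theta_*$ applies unchanged. It yields a continuous positive $D$ on $[0,\frac12]$ with $D(0)=1$, which we extend by a constant. This completes the construction for (b).

\subsection{Fixed habitats on both sides of the critical length}\label{sec:fixed}

For non-increasing diffusivities, such as that in \eqref{eq:MBS}, one formula covers extinction, criticality and survival. It also determines $R$ on the whole of $[0,1]$.

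\begin{proposition}\label{prop:fixed}
Let $D$ be smooth, positive and non-increasing on $[0,1]$ with $D(0)=1$, and let $L>\frac\pi2\sqrt{1-D(1)}$. Define $A$ and $\gamma$ by \eqref{eq:gamma}, and put $k=\gamma+D(1)/A^2>0$. The problem
\[
(D(U)U')'=-kA^2yU',\qquad U(0)=0,\qquad U(1)=1
\]
has a solution with $U'>0$, and the reaction term
\begin{equation}
R(U)=yU'\left[k(1-y^2)+\frac{D(U)-D(1)}{A^2}\right]
\label{eq:Rfixed}
\end{equation}
is monostable. For each $T_0\in(0,1]$, a solution of \eqref{eq:pde}--\eqref{eq:bc} with $\kappa=0$ and $s=L$ is given for $t\geq0$ by
\begin{equation}
u=U\left(T(t)\cos\frac{\pi x}{2L}\right),\qquad
T(t)=\left[\frac{\e^{-2\gamma t}}{T_0^2}+\frac k\gamma\left(1-\e^{-2\gamma t}\right)\right]^{-1/2},
\label{eq:fixed}
\end{equation}
where the last term in the bracket is read as $2kt$ if $\gamma=0$.
\end{proposition}

\begin{proof}
Choose $J(0)$ in \eqref{eq:shoot0} so that $U(1)=1$. Then \eqref{eq:DR} is \eqref{eq:Rfixed}. The bracket in \eqref{eq:Rfixed} is positive for $y<1$ and has a simple zero at $y=1$, so $R$ is monostable. The function $T$ solves \eqref{eq:T} and stays in $(0,1]$, because $\gamma<k$. Now apply Lemma~\ref{lem:family} with $B=0$.
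\end{proof}

The population \eqref{eq:fixed} decays like $\e^{\gamma t}$ if $L<\pi/2$ and like $t^{-1/2}$ if $L=\pi/2$. If $L>\pi/2$, it approaches the steady state with $T=\sqrt{\gamma/k}$, from above or below according to $T_0$.

For $D=\beta/(u+\beta)$, the lower bound on $L$ is $\pi/(2\sqrt{1+\beta})$. At this endpoint $k=0$ and $\gamma=-\beta$, and $\ln(1+U/\beta)$ is proportional to $y$. Equations \eqref{eq:Rfixed}--\eqref{eq:fixed} then reduce to the reaction term \eqref{eq:MBS} and the solution of \cite{McCue2022}. Proposition~\ref{prop:fixed} extends that solution, with the same diffusivity, to every longer habitat.

\subsection{Asymptotic limits}\label{sec:limits}

We now finish the proof of Theorem~\ref{thm:main}. Since $k=\gamma$, $T<1$ and $B\geq0$, the first expression in \eqref{eq:yt} shows that $u_t>0$ for $x<s(t)$. As $t\to-\infty$, \eqref{eq:exact} gives
\[
u=U'(0)\,\e^{\gamma t}\cos\frac{\pi x}{2L}+o(\e^{\gamma t}),\qquad s=L+B\e^{\gamma t}+O(\e^{3\gamma t}),
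\]
so the population grows out of the principal mode of the linearised problem. If $B=0$, then $u\to U(\cos(x/A))$ as $t\to\infty$. This limit is a steady state, by Lemma~\ref{lem:family} with $T\equiv1$.

If $B>0$, then with $c=\gamma B$ we have
\begin{equation}
s(t)=ct+L+B\ln2+\frac B4\,\e^{-2\gamma t}+O(\e^{-4\gamma t})\quad\mbox{as}\quad t\to\infty.
\label{eq:front}
\end{equation}
The distance behind the front is $\xi=s(t)-x=\int_0^y\Omega\,(T^2-\eta^2)^{-1/2}\,\dd\eta$. Letting $T\to1$, we see that $u$ tends at each fixed $\xi$ to the profile $q(\xi)$ given by
\begin{equation}
q=U(y),\qquad \xi=A\arcsin y-\frac B2\ln(1-y^2),\qquad 0\le y<1.
\label{eq:wave}
\end{equation}
The convergence is uniform on $0\le x\le s(t)$, because $u$ and $q$ are increasing in $\xi$ and bounded by $q(\infty)=1$, and $q$ is continuous.

For $\xi=ct-x$, \eqref{eq:wave} gives $y_x=-C/\Omega$ and $\Omega y_t=\gamma BC$. These are the relations used in Lemma~\ref{lem:family}, with $T=1$. Hence $q(ct-x)$ solves \eqref{eq:pde} and satisfies the conditions at the front. It is a sharp-fronted travelling wave, called a semi-wave in \cite{DuLou}, and Theorem~\ref{thm:main} is proved.

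\subsection{Illustrative examples}\label{sec:example}

\paragraph{An elementary model}
In the spirit of Philip's method for nonlinear diffusion \cite{Philip}, we can choose $U$ and read off the model. Take $A=B=\sqrt{1+\kappa}$ and write $\Sigma=\sin\theta+\cos\theta$. The functions
\[
U=\frac{\sin\theta}{\Sigma},\qquad J=A\left(1-\frac\gamma\Sigma\right)
\]
satisfy $\dot U=\Sigma^{-2}$, $\dot J=\gamma\dot W\dot U$, $\dot U(0)=AJ(0)$ and $\gamma B/J(0)=\kappa$. Since $\Sigma=1/N$, \eqref{eq:theta} gives \eqref{eq:model}, and \eqref{eq:exact} becomes \eqref{eq:elementary}.

The reaction term lies between $u(1-u)$ and $\sqrt2\,u(1-u)$, and the per capita growth rate $R/u=\cos\theta$ decreases with density. The peak density is the logistic curve $u(0,t)=1/(1+\e^{-\gamma t})$, and the wave speed is $c=\kappa/\sqrt{1+\kappa}$.

The same calculation holds for $-1<\kappa<0$, where $D$ is still positive but $\gamma<0$. The solution \eqref{eq:elementary} then begins as a receding wave, of the kind studied in \cite{ElHachem2021}. Its front comes to rest at $x=\frac\pi2\sqrt{1+\kappa}$ as the population dies out.

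\paragraph{Linear diffusion}
For $D=1$ and $\kappa>0$, \eqref{eq:shoot} can be integrated to give
\[
U=\frac{\int_{-B}^{A\sin\theta-B\cos\theta}\e^{-\gamma z^2/2}\,\dd z}{\int_{-B}^{A}\e^{-\gamma z^2/2}\,\dd z},\qquad
R=\sin\theta\cos\theta\left(\gamma+\frac1{W^2}\right)\dot U,\qquad
\kappa=\gamma B\int_{-B}^A\e^{\gamma(B^2-z^2)/2}\,\dd z.
\]
The last equation determines $B$ uniquely, as its right-hand side increases from $0$ to $\infty$. We thus have an exact spreading solution within the semilinear monostable class of \cite{DuLou}. For $\kappa=0$, Proposition~\ref{prop:fixed} applies to every $L>0$, with $k=1$, $U=\erf(Ay/\sqrt2)/\erf(A/\sqrt2)$ and $R=y(1-y^2)U'$.

\paragraph{One model for all habitat lengths}
Take $B=0$, $k=A^{-2}$ and $U=y/\sqrt{1+y^2}$, with $J=A^{-1}(1+y^2)^{-1/2}$. Lemma~\ref{lem:family} gives
\[
D=\frac1{1-u^2},\qquad R=u(1-u^2),
\]
neither of which depends on $L$. For this single model, \eqref{eq:fixed} is a solution for every $L>0$ and $T_0>0$, and so displays the whole transition at $L=\pi/2$. The diffusivity is singular at $u=1$, but each solution stays away from that value for $t\geq0$.

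\section{Discussion}\label{sec:discussion}

We have extended the exact solution of \cite{McCue2022} from extinction on one subcritical habitat to survival on every supercritical habitat, and to invasion for every $\kappa>0$. In the invading case, \eqref{eq:exact} follows the population from vanishingly small density to a fully developed wave. The speed, shift and rate of approach of the front are all explicit in \eqref{eq:front}. This makes \eqref{eq:elementary}, in particular, a convenient test problem for moving boundary codes.

As in \cite{McCue2022}, the initial profile cannot be chosen freely, but the exact solution does control other initial data. Let $D=1$, $\kappa>0$, and let $R$ be as in Section~\ref{sec:example}. For this problem, classical solutions whose supports and densities are initially ordered remain ordered \cite[Lemma~2.1 and Remark~2.3]{DuLou}. Consider a solution $(\tilde u,\tilde s)$ with $\tilde s(0)>L$ and $C^2$ initial data $f$ satisfying $0<f<1$ on $[0,\tilde s(0))$, $f'(0)=0$, $f(\tilde s(0))=0$ and $f'(\tilde s(0))<0$. By Section~\ref{sec:limits}, $f$ lies between two profiles $u(\cdot,t_1)$ and $u(\cdot,t_2)$ of \eqref{eq:exact}, with nested supports. Therefore
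\[
L+B\arsinh\e^{\gamma(t+t_1)}\le\tilde s(t)\le L+B\arsinh\e^{\gamma(t+t_2)}\quad\mbox{for all}\quad t\ge0.
\]
These bounds complement the late-time asymptotics of \cite{DMZ}.

Some limitations remain. In Theorem~\ref{thm:main} only one of $D$ and $R$ is prescribed, while the other depends on $L$ and $\kappa$. We have not solved the classical model, in which $D=1$ and $R=u(1-u)$ hold together. In part (b) the diffusivity is defined through ordinary differential equations, as it is in the logistic extinction solutions of \cite{Broadbridge}. Finally, unlike the nonclassical symmetry, our construction is one-dimensional. We leave open whether an invading solution of this kind exists in radial geometry.

\begin{thebibliography}{99}

\bibitem{Fisher} R.A. Fisher, The wave of advance of advantageous genes, Ann. Eugen. 7 (1937) 355--369.

\bibitem{KPP} A.N. Kolmogorov, I.G. Petrovskii, N.S. Piskunov, A study of the diffusion equation with increase in the amount of substance, and its application to a biological problem, Moscow Univ. Math. Bull. 1 (1937) 1--26.

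\bibitem{Skellam} J.G. Skellam, Random dispersal in theoretical populations, Biometrika 38 (1951) 196--218.

\bibitem{DuLin} Y. Du, Z. Lin, Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary, SIAM J. Math. Anal. 42 (2010) 377--405.

\bibitem{DuLou} Y. Du, B. Lou, Spreading and vanishing in nonlinear diffusion problems with free boundaries, J. Eur. Math. Soc. 17 (2015) 2673--2724; arXiv:1301.5373.

\bibitem{ElHachem2019} M. El-Hachem, S.W. McCue, W. Jin, Y. Du, M.J. Simpson, Revisiting the Fisher-Kolmogorov-Petrovsky-Piskunov equation to interpret the spreading-extinction dichotomy, Proc. R. Soc. A 475 (2019) 20190378.

\bibitem{DMZ} Y. Du, H. Matsuzawa, M. Zhou, Sharp estimate of the spreading speed determined by nonlinear free boundary problems, SIAM J. Math. Anal. 46 (2014) 375--396.

\bibitem{Ablowitz} M.J. Ablowitz, A. Zeppetella, Explicit solutions of Fisher's equation for a special wave speed, Bull. Math. Biol. 41 (1979) 835--840.

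\bibitem{McCue2021} S.W. McCue, M. El-Hachem, M.J. Simpson, Exact sharp-fronted travelling wave solutions of the Fisher-KPP equation, arXiv:2008.12396.

\bibitem{Arrigo} D.J. Arrigo, J.M. Hill, Nonclassical symmetries for nonlinear diffusion and absorption, Stud. Appl. Math. 94 (1995) 21--39.

\bibitem{Goard} J. Goard, P. Broadbridge, Nonclassical symmetry analysis of nonlinear reaction-diffusion equations in two spatial dimensions, Nonlinear Anal. 26 (1996) 735--754.

\bibitem{McCue2022} S.W. McCue, B.H. Bradshaw-Hajek, M.J. Simpson, Exact time-dependent solutions of a Fisher-KPP-like equation obtained with nonclassical symmetry analysis, arXiv:2202.08915.

\bibitem{Broadbridge} P. Broadbridge, B.H. Bradshaw-Hajek, Exact solutions for logistic reaction-diffusion in biology, arXiv:1602.07370.

\bibitem{Miller} T. Miller, A.K.Y. Tam, R. Marangell, M. Wechselberger, B.H. Bradshaw-Hajek, Analytic shock-fronted solutions to a reaction-diffusion equation with negative diffusivity, Stud. Appl. Math. (2024).

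\bibitem{Gurtin} M.E. Gurtin, R.C. MacCamy, On the diffusion of biological populations, Math. Biosci. 33 (1977) 35--49.

\bibitem{Newman} W.I. Newman, Some exact solutions to a non-linear diffusion problem in population genetics and combustion, J. Theor. Biol. 85 (1980) 325--334.

\bibitem{Galaktionov} V.A. Galaktionov, Quasilinear heat equations with first-order sign-invariants and new explicit solutions, Nonlinear Anal. 23 (1994) 1595--1621.

\bibitem{Qu} C. Qu, S. Zhang, R. Liu, Separation of variables and exact solutions to quasilinear diffusion equations with nonlinear source, Physica D 144 (2000) 97--123.

\bibitem{Estevez} P.G. Est\'evez, C. Qu, S. Zhang, Separation of variables of a generalized porous medium equation with nonlinear source, J. Math. Anal. Appl. 275 (2002) 44--59.

\bibitem{Polyanin} A.D. Polyanin, Functional separation of variables in nonlinear PDEs: general approach, new solutions of diffusion-type equations, arXiv:2001.01645.

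\bibitem{Philip} J.R. Philip, General method of exact solution of the concentration-dependent diffusion equation, Aust. J. Phys. 13 (1960) 1--12.

\bibitem{ElHachem2021} M. El-Hachem, S.W. McCue, M.J. Simpson, Invading and receding sharp-fronted travelling waves, arXiv:2008.00662.

\end{thebibliography}

\end{document}
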